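\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[british]{babel}
\usepackage[margin=2.6cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\newcommand{\ex}{\operatorname{ex}}
\newcommand{\pn}{\operatorname{pn}}
\newcommand{\sm}{\setminus}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Optimal path decompositions of random digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The arcs of a digraph $D$ cannot be partitioned into fewer than $\ex(D)=\frac12\sum_v|d^+(v)-d^-(v)|$ directed paths. For which digraphs is this bound attained? Espuny D\'iaz, Patel and Stroh showed that the random digraph $D(n,p)$ attains it with high probability when $p$ lies roughly between $n^{-1/3}$ and $1-n^{-1/5}$. We determine the minimum number of paths exactly for every $p$ with $np\to\infty$: with high probability it is the largest of three trivial lower bounds. In particular, $\ex(D)$ paths suffice as long as $n(1-p)$ stays above an explicit constant $c_*\approx3.27$. This constant is sharp, and the assumption $np\to\infty$ cannot be weakened to $np\ge C$ for any constant $C$.
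\end{abstract}

\section{Introduction}

How many paths are needed to partition the edges of a given graph? This is one of the classical questions on graph decompositions. Gallai conjectured that $\lceil n/2\rceil$ paths suffice for every connected graph on $n$ vertices, and Lov\'asz~\cite{Lov} proved in 1968 that $\lfloor n/2\rfloor$ parts suffice if cycles are allowed as well.

The directed version was studied by Alspach and Pullman~\cite{AP} in 1974. The \emph{path number} $\pn(D)$ of a digraph $D$ is the least number of directed paths into which its arcs can be partitioned. The \emph{excess} of a vertex $v$ is $\ex(v)=d^+(v)-d^-(v)$. At least $\ex(v)$ paths must start at $v$, and therefore
\[
\pn(D)\ \ge\ \ex(D):=\sum_{v}\max\{\ex(v),0\}=\frac12\sum_v|\ex(v)|.
\]
A digraph for which equality holds is called \emph{consistent}. Acyclic digraphs are consistent, but in general the property lies much deeper. Alspach, Mason and Pullman~\cite{AMP} conjectured in 1976 that all tournaments of even order are consistent, a statement which contains Kelly's conjecture on Hamilton decompositions of regular tournaments. After progress by Lo, Patel, Skokan and Talbot~\cite{LPST}, this was proved for large tournaments by Gir\~ao, Granet, K\"uhn and Osthus~\cite{GGKO}. Patel and Y{\i}ld{\i}z~\cite{PY} later showed that, for fixed odd $d$, almost all $d$-regular graphs have only consistent orientations.

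It is natural to ask what happens for random graphs and digraphs. We say that an event holds \emph{with high probability (whp)} if its probability is $1-o(1)$ as $n\to\infty$. The undirected problem for $G(n,p)$ was solved by Glock, K\"uhn and Osthus~\cite{GKO} for constant $p$, and recently by Lin and Yang~\cite{LY} for $\log n/n\ll p\ll1$. Our subject is the random digraph $D(n,p)$, in which every ordered pair of distinct vertices is an arc with probability $p$, independently of the others. To our knowledge, the best result here is due to Espuny D\'iaz, Patel and Stroh.

\begin{theorem}[\cite{EPS}]\label{thm:EPS}
If $n^{-1/3}\log^4n\le p\le1-n^{-1/5}\log^{5/2}n$, then whp $D(n,p)$ is consistent.
\end{theorem}

\noindent This leaves open the question of exactly which $p$ make $D(n,p)$ consistent. Some restriction is needed, since the complete digraph has excess zero. In fact there are two further obvious lower bounds on the path number. A path contains at most one arc leaving and one arc entering each vertex, so $\pn(D)$ is at least the maximum semidegree $\Delta^0(D)=\max_v\max\{d^+(v),d^-(v)\}$. Moreover, a path has at most $n-1$ arcs. We prove that there is no other obstruction.

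\begin{theorem}\label{thm:main}
Let $p=p(n)\le1$ satisfy $np\to\infty$, and let $D\sim D(n,p)$. Then whp
\[
\pn(D)=\max\left\{\ex(D),\ \Delta^0(D),\ \left\lceil\frac{e(D)}{n-1}\right\rceil\right\}.
\]
\end{theorem}

\noindent The hypothesis is best possible. If $np\to c\in(0,\infty)$, then the maximum is whp $\ex(D)$, but with probability bounded away from zero some component of $D$ is a cycle of length two, and then $\pn(D)\ge\ex(D)+2$. If $np\to0$, then $D$ is whp acyclic and hence consistent.

Theorem~\ref{thm:main} locates the point at which consistency is lost. Let $g(c)=\frac12\mathbb E|Y-Y'|$, where $Y$ and $Y'$ are independent Poisson variables with mean $c$. This function increases continuously and strictly from $0$ to $\infty$. Let $c_*\approx3.27$ be the solution of $g(c_*)=1$.

\begin{cor}\label{cor:threshold}
Let $\varepsilon>0$ be fixed and let $np\to\infty$. If $n(1-p)\ge c_*+\varepsilon$, then whp $D(n,p)$ is consistent. If $n(1-p)\le c_*-\varepsilon$, then whp it is not.
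\end{cor}

\section{Outline}\label{sec:outline}

Our strategy comes from the work of Dragani\'c, Glock, Munh\'a Correia and Sudakov~\cite{DGMS} on optimal Hamilton covers of random graphs. They treat a small set of exceptional vertices exactly, and split the remaining edges into boundedly many subgraphs, each of which misses a reservoir of vertices. An approximate theorem then decomposes each subgraph into linear forests, and every forest is completed through the reservoir that it misses. We adapt this scheme to paths.

Suppose first that $p$ is not extremely close to $1$, and put $\sigma=\sqrt{np(1-p)}$. A decomposition has $\ex(D)$ paths precisely when no vertex is both the start of a path and the end of a path. Inside three reservoirs $R_1,R_2,R_3$ we find a set $X^+$ of vertices with excess at least about $\sigma$, and a set $X^-$ of vertices with excess at most about $-\sigma$. We reserve an acyclic digraph $A$ which gives the other vertices some in-neighbours in $X^+$ and out-neighbours in $X^-$. A path missing $R_j$ can be prolonged by two arcs of $A$ so that it runs from $X^+$ to $X^-$, however long it is. The unused part of $A$ causes no trouble, because it is acyclic. Reserving arcs between vertices of positive and negative excess is an idea from~\cite{LPST,EPS}.

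Two difficulties have to be overcome. First, the reservoir can serve only $o(\sigma)$ paths at each vertex, whereas a random splitting of the arcs would create imbalances of order $\sigma$. We therefore use flows to make the three subgraphs exactly Eulerian (Lemma~\ref{lem:split}). Second, each subgraph has to be decomposed into paths whose endpoints are spread very evenly. We prove that every Eulerian digraph has a path decomposition in which each vertex is an endpoint only $O(\log\Delta)$ times (Lemma~\ref{lem:fewends}). When $np$ grows slowly, some vertices have no usable reservoir arcs at all. These form the exceptional set, and we show that it is too scattered to contain a cycle.

This argument works as long as $n(1-p)\ge\log^4n$. For larger $p$ the digraph is almost complete and the paths may have to be almost spanning. There we remove paths until the digraph becomes regular after adding one new vertex, and then use a theorem of K\"uhn and Osthus on Hamilton decompositions, in the spirit of~\cite{GKO,GGKO}.

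\section{Preliminaries}

\subsection{Notation and definitions}

Digraphs have no loops or parallel arcs, but they may contain cycles of length two. Paths and cycles are directed, and a path has at least one arc. We write $d_D(v)=d^+_D(v)+d^-_D(v)$ and $\Delta(D)=\max_vd_D(v)$, and $\ex_D(v)$ for the excess of $v$ in $D$. A vertex is \emph{balanced} if its excess is zero. A digraph is \emph{Eulerian} if all its vertices are balanced; it need not be connected. The number of arcs directed from $S$ to $S'$ is $e_D(S,S')$. When we count the arcs \emph{joining} a vertex to a set, we count both directions. A digraph \emph{avoids} a set if none of its arcs has an endpoint in that set. Logarithms are natural.

\subsection{Auxiliary results about paths and cycles}

In any path decomposition, the number of paths starting at $v$ exceeds the number ending at $v$ by exactly $\ex(v)$. We call a path decomposition \emph{perfect} if no vertex both starts a path and ends a path. Thus a digraph is consistent if and only if it has a perfect decomposition. In such a decomposition, paths start only at vertices of positive excess and end only at vertices of negative excess.

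\begin{lemma}[\cite{AP}]\label{lem:acyclic}
Every acyclic digraph has a perfect decomposition.
\end{lemma}

\begin{proof}
Take a decomposition with as few paths as possible. If one path ended where another starts, then their concatenation would be a path, since there are no cycles.
\end{proof}

\begin{defin}
A digraph $E$ with vertex set $Z$ is \emph{$f$-flexible} if $e_E(S,Z\sm S)\ge f\min\{|S|,|Z\sm S|\}$ for all $S\subseteq Z$.
\end{defin}

\begin{lemma}\label{lem:flow}
Let $E$ be an $f$-flexible digraph on $Z$, and let $b\colon Z\to\mathbb Z$ satisfy $|b(v)|\le f$ for all $v$ and $\sum_vb(v)=0$. Then $E$ has a subdigraph in which every $v\in Z$ has excess $b(v)$.
\end{lemma}

\begin{proof}
By the integral max-flow min-cut theorem, it suffices that $\sum_{v\in S}b(v)\le e_E(S,Z\sm S)$ for all $S$. The left-hand side equals $-\sum_{v\notin S}b(v)$, so it is at most $f\min\{|S|,|Z\sm S|\}$.
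\end{proof}

\noindent The approximate theorem on which we build is due to Knierim, Larcher, Martinsson and Noever.

\begin{theorem}[\cite{KLMN}]\label{thm:KLMN}
There is a constant $C_1$ such that, for all $\Delta\ge2$, every Eulerian digraph on $m$ vertices with maximum degree at most $\Delta$ can be decomposed into at most $C_1m\log\Delta$ cycles.
\end{theorem}

\noindent We need a local form of this result. For undirected graphs, Lov\'asz's theorem gives path decompositions in which each vertex is an endpoint at most twice (see~\cite{BM}). The next lemma is a directed substitute. Flows were used to allocate cycles to vertices in~\cite{EPS}, and the use of a minimum cycle decomposition for this purpose is taken from the undirected argument of~\cite{LY}. The additional point here is the treatment of cycles which receive only one vertex.

\begin{lemma}\label{lem:fewends}
There is a constant $C_0$ such that, for all $\Delta\ge2$, every Eulerian digraph $H$ with $\Delta(H)\le\Delta$ has a path decomposition in which every vertex starts at most $C_0\log\Delta$ paths and ends at most $C_0\log\Delta$ paths.
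\end{lemma}

\begin{proof}
Let $K=\lceil C_1\log\Delta\rceil$, and let $\cC$ be a decomposition of $H$ into as few cycles as possible. For $U\subseteq V(H)$, let $\cC_U$ be the set of cycles of $\cC$ with all vertices in $U$. Their union is Eulerian, so Theorem~\ref{thm:KLMN} and the minimality of $\cC$ give $|\cC_U|\le K|U|$.

Fix a non-empty set $U$. A \emph{marking} is a set of pairs $(C,v)$ with $C\in\cC_U$ and $v\in V(C)$, in which every cycle appears at most twice and every vertex at most $3K$ times. We call $v$ a \emph{mark} of $C$ if $(C,v)$ is one of these pairs. Take a largest marking. Orient the incidence graph between $\cC_U$ and $U$ from $v$ to $C$ if $v$ is a mark of $C$, and from $C$ to $v$ otherwise. Call a vertex or a cycle \emph{reachable} if it can be reached in this orientation from a cycle with fewer than two marks, and let $U'$ be the set of reachable vertices. Every vertex of $U'$ is a mark $3K$ times, since otherwise switching along a path would enlarge the marking. Hence $3K|U'|\le2|\cC_U|\le2K|U|$, and so $U'\ne U$.

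A cycle which is not reachable has two marks, both outside $U'$. If a cycle is reachable, then each of its vertices outside $U'$ is one of its marks. Consequently, every cycle in $\cC_U\sm\cC_{U'}$ either has two marks in $U\sm U'$, or has exactly one vertex in $U\sm U'$, which is a mark. We keep only these marks, declare $U\sm U'$ to be a \emph{level}, and repeat the argument with $U'$ in place of $U$.

Starting from $U=V(H)$, this partitions $V(H)$ into an ordered sequence of levels. Every vertex is a mark of at most $3K$ cycles. Every cycle either has two marks, or has a single mark which lies in a strictly earlier level than all its other vertices.

Cut each cycle with two marks into two paths at these marks. Group the other cycles according to the vertex which precedes the mark. Let $Q_1,\dots,Q_m$ be the group belonging to a vertex $u$, with marks $x_1,\dots,x_m$ listed in order of their levels, earliest first. These marks are distinct, because the arcs $ux_i$ are distinct. Hence $x_{i-1}\notin V(Q_i)$ for $i\ge2$. Let $P_i$ be the path from $x_i$ to $u$ obtained by deleting $ux_i$ from $Q_i$. Then the group is decomposed by the path $P_1$, the paths $P_i+ux_{i-1}$ for $2\le i\le m$, and the single arc $ux_m$.

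Altogether, a vertex starts one path for each cycle of which it is a mark, and at most one further path. This gives at most $3K+1$ paths. As $H$ is Eulerian, the same number of paths end there.
\end{proof}

\noindent For almost complete digraphs we use a different tool. A digraph on $N$ vertices is a \emph{robust $(\nu,\tau)$-outexpander} if, for every set $S$ with $\tau N\le|S|\le(1-\tau)N$, at least $|S|+\nu N$ vertices have at least $\nu N$ in-neighbours in $S$. It is \emph{$r$-regular} if all in- and out-degrees equal $r$.

\begin{theorem}[K\"uhn and Osthus~\cite{KO}]\label{thm:KO}
For every $\alpha>0$ there is $\tau>0$ such that the following holds for every $\nu>0$ and all sufficiently large $N$. Every $r$-regular robust $(\nu,\tau)$-outexpander on $N$ vertices with $r\ge\alpha N$ can be decomposed into Hamilton cycles.
\end{theorem}

\noindent We will have to allow parallel arcs at one vertex.

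\begin{lemma}\label{lem:multi}
Let $M$ be a positive integer and let $N$ be sufficiently large. Let $G$ be a loopless $r$-regular directed multigraph on $N$ vertices with $r\ge0.98N$. Suppose that all parallel arcs are incident with one vertex $z$ and have multiplicity at most $M$. Then $G$ can be decomposed into Hamilton cycles.
\end{lemma}

\begin{proof}
By K\H{o}nig's theorem, $G$ decomposes into $r$ spanning $1$-regular digraphs, which we call \emph{factors}. Two factors \emph{conflict} if they contain parallel arcs. The conflict graph has maximum degree at most $2M$. Give each factor one of $T=4M$ colours, uniformly and independently at random. A factor \emph{keeps} its colour if no conflicting factor received the same one. Recolour the other factors greedily to obtain a proper colouring of the conflict graph. The factors of colour $i$ then form a regular digraph $G_i$ without parallel arcs. It suffices to show that, for each fixed $i$, whp Theorem~\ref{thm:KO} applies to $G_i$.

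Let $\xi_F$ indicate that the factor $F$ received colour $i$ and kept it. Then $\mathbb E\xi_F\ge1/(2T)$, and $\xi_F$ is independent of the family of all $\xi_{F'}$ with $F'$ at distance at least three from $F$ in the conflict graph. By Chebyshev's inequality, whp $G_i$ has degree at least $N/(5T)$. Let $\tau$ be given by Theorem~\ref{thm:KO} for $\alpha=1/(5T)$. We may assume that $\tau\le1/4$.

Define a matrix $Y$ indexed by $V(G)\sm\{z\}$ by setting $Y_{uv}=\xi_F-\mathbb E\xi_F$ if $uv$ is an arc of the factor $F$, and $Y_{uv}=0$ if $uv$ is not an arc. Its spectral norm satisfies
\[
\|Y\|^4\le\operatorname{tr}\big((YY^{\mathsf T})^2\big)=\sum_{u,u',v,v'}Y_{uv}Y_{u'v}Y_{u'v'}Y_{uv'}.
\]
A term has expectation zero unless one of $u'v$, $u'v'$, $uv'$ lies in a factor within distance two of the factor containing $uv$. Since factors are $1$-regular, this leaves $O(N)$ pairs $(u',v')$ for each $(u,v)$. So $\mathbb E\|Y\|^4=O(N^3)$, and whp $\|Y\|\le N^{4/5}$.

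Now let $\tau N\le|S|\le(1-\tau)N$ and put $S'=S\sm\{z\}$. All semidegrees of $G-z$ are at least $0.97N$. If $|S'|\ge N/2$, then every vertex of $G-z$ has at least $0.4N$ in-neighbours in $S'$. Otherwise, counting the arcs with tail in $S'$ shows that at least $0.87N$ vertices of $G-z$ have at least $|S'|/10$ in-neighbours in $S'$. In both cases, at least $|S|+\tau N-1$ vertices $v\ne z$ have at least $\tau N/20$ in-neighbours in $S'$. In $G_i$, such a vertex has at least
\[
\frac{\tau N}{40T}+\sum_{u\in S'}Y_{uv}
\]
in-neighbours in $S'$. As $\sum_v(\sum_{u\in S'}Y_{uv})^2\le\|Y\|^2N\le N^{13/5}$, this is at least $\tau N/(80T)$ for all but $O(N^{3/5})$ of these vertices. Hence $G_i$ is a robust $(\tau/(80T),\tau)$-outexpander.
\end{proof}

\subsection{Properties of exceptional vertices in random digraphs}\label{sec:random}

Each arc influences the degrees of only two vertices. We exploit this through the following lemma, whose two parts are due to Finner and to Gavinsky, Lovett, Saks and Srinivasan, respectively.

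\begin{lemma}[\cite{Fin,GLSS}]\label{lem:read}
Suppose that each of the events $\cE_1,\dots,\cE_m$ is determined by a subfamily of a family of independent random variables, and that each variable lies in at most two of these subfamilies. Then $\mathbb P[\bigcap_i\cE_i]\le\prod_i\mathbb P[\cE_i]^{1/2}$. Moreover, the number of events that occur differs from its mean by at least $x$ with probability at most $2e^{-x^2/m}$.
\end{lemma}

\noindent For the rest of this subsection we assume that $np\to\infty$ and $n(1-p)\ge\log^4n$, and we call this the \emph{main range}. Put
\[
d=np,\qquad\sigma=\sqrt{np(1-p)},\qquad s=\sigma^{3/4}.
\]
Since $\sigma^2\ge\frac12\min\{d,n(1-p)\}$, we have
\begin{equation}\label{eq:params}
s\to\infty,\qquad s=o(\sigma),\qquad s=o(d),\qquad\log d=o(s).
\end{equation}

We generate $D\sim D(n,p)$ as a union $D_0\cup A_1\cup A_2$. Every ordered pair independently belongs to $A_1$ with probability $s/n$, to $A_2$ with probability $s/n$, and to neither otherwise. Independently of this, $D_0\sim D(n,p_0)$, where $(1-p_0)(1-2s/n)=1-p$. Thus $A_1$ and $A_2$ are arc-disjoint, but they may overlap $D_0$. Note that $p_0=(1+o(1))p$ and $1-p_0=(1+o(1))(1-p)$. We also assign every arc of $D_0$ to one of two digraphs $E_1,E_2$, uniformly and independently.

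Fix disjoint vertex sets $R_1^0,R_2^0,R_3^0$ of size $\lfloor n/100\rfloor$. Let $R^0$ be their union and let $Z^0$ be its complement. Define
\[
X_0^+=\{v\in R^0:\ex_{D_0}(v)\ge\sigma\},\qquad X_0^-=\{v\in R^0:\ex_{D_0}(v)\le-\sigma\}.
\]

\begin{lemma}\label{lem:props}
In the main range, whp the following hold.
\begin{enumerate}[label=\rm(\alph*)]
\item\label{p:X} Each of the six sets $X_0^\pm\cap R_j^0$ has size at least $n/500$.
\item\label{p:small} Every set of $m\le n/100$ vertices spans at most $dm/10$ arcs of $D$.
\item\label{p:tiny} Every set of $m\le n/d^3$ vertices spans at most $2m$ arcs of $D$.
\item\label{p:large} For $i\in\{1,2\}$ and all disjoint sets $S,S'$ of size at least $n/100$, we have $e_{E_i}(S,S')\ge p|S||S'|/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
The excess of a vertex in $D_0$ is a sum of independent symmetric variables with values in $\{-1,0,1\}$, and its variance is $(2+o(1))\sigma^2$. By the central limit theorem, it is at least $\sigma$ with probability at least $0.23$, and likewise for at most $-\sigma$. So \ref{p:X} follows from Lemma~\ref{lem:read}.

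For a given $m$, the failure probabilities in \ref{p:small} and \ref{p:tiny} are at most
\[
\left(\frac{en}{m}\right)^m\left(\frac{10em}{n}\right)^{dm/10}\le\left(10e^2\cdot0.28^{\,d/10-1}\right)^m
\quad\text{and}\quad
\left(\frac{en}{m}\right)^m\left(\frac{emd}{2n}\right)^{2m}\le\left(\frac6d\right)^m,
\]
respectively. Both bounds sum to $o(1)$ over $m\ge1$. Finally, by Chernoff's bound each of the at most $4^n$ pairs in \ref{p:large} fails with probability $e^{-\Omega(dn)}$.
\end{proof}

\begin{defin}\label{def:atypical}
A vertex $v$ is \emph{atypical of the first type} if one of the following holds.
\begin{itemize}
\item We have $d_{D_0}(v)>3d$, or more than $0.08d$ arcs of $D_0$ join $v$ to $R^0$.
\item In $E_1$ or in $E_2$, it has fewer than $0.46d$ in-neighbours or fewer than $0.46d$ out-neighbours in $Z^0$.
\end{itemize}
It is \emph{atypical of the second type} if one of the following holds.
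\begin{itemize}
\item We have $d_{A_1\cup A_2}(v)>5s$.
\item For some $j$, fewer than $s/1000$ arcs of $A_1$ go from $X_0^+\cap R_j^0$ to $v$, or fewer than $s/1000$ arcs of $A_2$ go from $v$ to $X_0^-\cap R_j^0$.
\end{itemize}
\end{defin}

\noindent Let $\cE$ be the event in Lemma~\ref{lem:props}\ref{p:X}, which depends only on $D_0$. Every threshold in Definition~\ref{def:atypical} differs from the corresponding mean by a constant factor, provided that $\cE$ holds in the last case. So Chernoff's bound gives an absolute constant $c>0$ with the following properties. A given vertex $v$ is atypical of the first type with probability at most $e^{-cs}$. Given any outcome of $D_0$ satisfying $\cE$, it is atypical of the second type with probability at most $e^{-cs}$. Both bounds remain valid if we also condition on the states of at most $20$ ordered pairs containing $v$.

\begin{prop}\label{prop:B}
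In the main range, whp there is a set $B$ of $o(n)$ vertices, containing all atypical vertices, such that the following hold.
\begin{enumerate}[label=\rm(\roman*)]
\item Every vertex outside $B$ is joined to $B$ by fewer than $10$ arcs of $D$.
\item Every cycle of $D$ has at least two vertices outside $B$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $B_0$ be the set of atypical vertices. If $d\ge\log^4n$, then $s\ge\frac12\log^{3/2}n$, so whp $B_0$ is empty and we take $B=\emptyset$. Assume therefore that $d<\log^4n$. By \eqref{eq:params} and Markov's inequality, whp $|B_0|\le n/d^4$. We assume this, as well as the conclusions of Lemma~\ref{lem:props}.

Start with $B=B_0$. As long as some vertex $w\notin B$ is joined to $B$ by at least $10$ arcs, add $w$ to $B$ and call ten of these arcs the \emph{witnesses} of $w$. No arc is a witness of two vertices. After $|B_0|>0$ steps we would have $2|B_0|$ vertices spanning at least $10|B_0|$ arcs, contrary to Lemma~\ref{lem:props}\ref{p:tiny}. So the process stops with $|B|\le2|B_0|=o(n)$, and (i) holds.

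Suppose that a cycle $C$ has at most one vertex outside $B$. Let $W$ be the smallest set which contains $V(C)$ and, together with any $w\in B\sm B_0$, contains the endpoints of all witnesses of $w$. Then $m:=|W|$ satisfies $2\le m\le|B|+1\le n/d^3$. By Lemma~\ref{lem:props}\ref{p:tiny}, at most $m/5$ vertices of $W$ lie in $B\sm B_0$. Hence $|W\cap B_0|\ge4m/5-1\ge3m/10$.

Adding suitable witnesses to $C$ gives a weakly connected digraph $F\subseteq D$ with vertex set $W$ and exactly $m$ arcs. Fewer than $m/10$ vertices have degree above $20$ in $F$. So there is a set $W'\subseteq W$ of at least $m/10$ vertices which have degree at most $20$ in $F$ and are all atypical of the same type.

We show that such a pair $(F,W')$ is unlikely to exist. There are at most $\binom nmm^{m-2}2^{m-1}m^2\le(2en)^m$ choices for $F$, and at most $2^{m+1}$ choices for $W'$ and the type. We have $\mathbb P[F\subseteq D]=p^m$. Condition on any states of the arcs of $F$ for which $F\subseteq D$. In the case of the second type, condition also on an outcome of $D_0$ satisfying $\cE$. The states of the remaining pairs are independent, and each affects at most two of the events that a vertex of $W'$ is atypical of the given type. By Lemma~\ref{lem:read}, all these events occur with probability at most $e^{-csm/20}$. Thus the probability that $\cE$ holds and $(F,W')$ exists is at most
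\[
\sum_{m\ge2}2\left(4ed\,e^{-cs/20}\right)^m=o(1),
\]
where we used \eqref{eq:params}. This proves (ii).
\end{proof}

\section{Extending paths through reservoirs}

In this section we prove a deterministic criterion for consistency. The first step is an Eulerian version of the partition into subgraphs with reservoirs from~\cite{DGMS}.

\begin{lemma}\label{lem:split}
Let $H$ be a digraph whose vertex set is partitioned into $R_1,R_2,R_3,Z$, let $R=R_1\cup R_2\cup R_3$, and let $f$ be a positive integer. Suppose that
\begin{enumerate}[label=\rm(\alph*)]
\item every vertex is joined to $R$ by at most $f$ arcs;
\item every vertex of $R$ has at least $f$ in-neighbours and at least $f$ out-neighbours in $Z$;
\item $H[Z]$ has two arc-disjoint spanning $f$-flexible subdigraphs $E_1,E_2$.
\end{enumerate}
Then $H$ can be decomposed into an acyclic digraph $H_0$ and Eulerian digraphs $H_1,H_2,H_3$ such that $H_j$ avoids $R_j$ for $j=1,2,3$.
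\end{lemma}

\begin{proof}
First put all arcs inside $R_2\cup R_3$ into $H_1$. By (a), every $v\in R_2\cup R_3$ now has excess between $-f$ and $f$. By (b), we can balance $v$ by adding arcs which join it to $Z$. After this has been done for all such $v$, only vertices of $Z$ can be unbalanced. Their excesses sum to zero and, by (a), have absolute value at most $f$. Lemma~\ref{lem:flow} allows us to balance them with arcs of $E_1$. The resulting digraph $H_1$ is Eulerian and avoids $R_1$.

Let $H'=H-H_1$, and note that $H'$ has no arcs inside $R_2\cup R_3$. For every $v\in R_3$, put $\min\{d^+_{H'}(v),d^-_{H'}(v)\}$ arcs of $H'$ entering $v$, and equally many leaving $v$, into $H_2$. All these arcs join $R_3$ to $R_1\cup Z$. Every vertex of $R_1$ now has excess between $-f$ and $f$ in $H_2$. None of the arcs joining $R_1$ to $Z$ has been used, so we can balance the vertices of $R_1$ with such arcs. As before, we then balance the vertices of $Z$, this time with arcs of $E_2$. The resulting digraph $H_2$ is Eulerian and avoids $R_2$.

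In $H'-H_2$, every vertex of $R_3$ has in-degree zero or out-degree zero, and so lies on no cycle. Let $H_3$ be the union of a maximal family of arc-disjoint cycles in $H'-H_2$, and let $H_0$ consist of the remaining arcs.
\end{proof}

\noindent We can now state the criterion. Recall the constant $C_0$ from Lemma~\ref{lem:fewends}.

\begin{lemma}\label{lem:criterion}
Let $D$ be a digraph whose vertex set is partitioned into $B,R_1,R_2,R_3,Z$. Write $U=V(D)\sm B$ and $R=R_1\cup R_2\cup R_3$. Let $X^+,X^-\subseteq R$ be disjoint, let $A_1,A_2\subseteq D[U]$ be arc-disjoint, and let $f$, $\kappa$ and $\Delta\ge2$ be positive integers. Suppose that the following hold.
\begin{enumerate}[label=\rm(P\arabic*)]
\item\label{P1} Every cycle has at least two vertices in $U$, and every vertex of $U$ is joined to $B$ by at most $\kappa$ arcs.
\item\label{P2} Every vertex of $U$ is joined to $R$ by at most $f$ arcs. In $D-(A_1\cup A_2)$, every vertex of $R$ has at least $f$ in-neighbours and at least $f$ out-neighbours in $Z$.
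\item\label{P3} $D[Z]$ has two arc-disjoint spanning $f$-flexible subdigraphs.
\item\label{P4} For all $v\in U$ and $j\in\{1,2,3\}$, at least $2\kappa$ arcs of $A_1$ go from $X^+\cap R_j$ to $v$, and at least $2\kappa$ arcs of $A_2$ go from $v$ to $X^-\cap R_j$.
\item\label{P5} We have $\ex_D(v)\ge d_{A_1\cup A_2}(v)+\kappa$ for $v\in X^+$, and $-\ex_D(v)\ge d_{A_1\cup A_2}(v)+\kappa$ for $v\in X^-$.
\item\label{P6} We have $\Delta(D[U])\le\Delta$ and $\kappa\ge C_0\log\Delta$.
\end{enumerate}
Then $D$ is consistent.
\end{lemma}

\begin{proof}
Call the vertices of $U\sm(X^+\cup X^-)$ \emph{neutral}. Given a path $P$ which avoids $R_j$, we \emph{extend $P$ through $R_j$} as follows. If $P$ starts at a vertex $v\in U\sm X^+$, prepend an unused arc of $A_1$ from $X^+\cap R_j$ to $v$. If $P$ ends at a vertex $w\in U\sm X^-$, append an unused arc of $A_2$ from $w$ to $X^-\cap R_j$. The new vertices are distinct and do not lie on $P$, so the result is a path. It starts in $X^+\cup B$ and ends in $X^-\cup B$. An arc of $A_1$ is only ever used for a path starting at its head, and an arc of $A_2$ for a path ending at its tail. Hence different vertices never compete for an arc.

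\medskip\noindent\textbf{Covering the arcs incident with $B$.}
Consider the arcs with at least one endpoint in $B$, and replace every occurrence of a vertex of $U$ by a new vertex of degree one. The resulting digraph is acyclic by \ref{P1}, so it has a perfect decomposition. Each of its paths corresponds to a path of $D$, since otherwise we would obtain a cycle with only one vertex in $U$. Every vertex of $U$ is an endpoint of at most $\kappa$ of these paths. Each path has at most two vertices in $U$, so it avoids some $R_j$, and we extend it through this $R_j$. This is possible by \ref{P4}. Let $\mathcal P_B$ be the family of extended paths. No vertex of $B$ both starts and ends a path of $\mathcal P_B$.

\medskip\noindent\textbf{Reserving an acyclic digraph.}
For every $j$ and every $v\in U\sm X^+$, choose exactly $\kappa$ unused arcs of $A_1$ from $X^+\cap R_j$ to $v$. For every $j$ and every $v\in U\sm X^-$, choose exactly $\kappa$ unused arcs of $A_2$ from $v$ to $X^-\cap R_j$. Enough arcs remain by \ref{P4}. Let $A$ consist of the chosen arcs. No arc of $A$ enters $X^+$, leaves $X^-$ or joins two neutral vertices, so $A$ is acyclic. Every neutral vertex is balanced in $A$.

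Let $H$ be the digraph on $U$ formed by the arcs which lie neither in $A$ nor on a path of $\mathcal P_B$. By \ref{P1} and \ref{P5}, we have $\ex_H(v)\ge0$ for $v\in X^+$ and $\ex_H(v)\le0$ for $v\in X^-$. No arc inside $Z$ has been removed, so \ref{P2} and \ref{P3} show that Lemma~\ref{lem:split} applies to $H$. Let $H_0,H_1,H_2,H_3$ be the resulting digraphs, and let $\mathcal P_0$ be a perfect decomposition of $H_0$. Since $H_0$ and $H$ have the same excess at every vertex, no path of $\mathcal P_0$ ends in $X^+$ or starts in $X^-$.

\medskip\noindent\textbf{Covering the Eulerian parts.}
For $j=1,2,3$, use Lemma~\ref{lem:fewends} and \ref{P6} to decompose $H_j$ into paths so that every vertex starts at most $\kappa$ and ends at most $\kappa$ of them. These paths avoid $R_j$, so we can extend all of them through $R_j$ using arcs of $A$. Let $\mathcal P_j$ be the family of extended paths. They all run from $X^+$ to $X^-$.

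As $H_j$ is Eulerian, this step uses equally many arcs of $A$ entering and leaving each neutral vertex. So the unused part of $A$ is acyclic and balanced at all neutral vertices. By Lemma~\ref{lem:acyclic}, it has a decomposition $\mathcal P_A$ into paths from $X^+$ to $X^-$.

The families $\mathcal P_B,\mathcal P_0,\mathcal P_1,\mathcal P_2,\mathcal P_3,\mathcal P_A$ together decompose $D$. No path ends in $X^+$ or starts in $X^-$. Neutral vertices are endpoints only in $\mathcal P_0$, and vertices of $B$ only in $\mathcal P_B$. Hence no vertex both starts and ends a path, and the decomposition is perfect.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

All three quantities in Theorem~\ref{thm:main} are lower bounds on $\pn(D)$, so it remains to construct a decomposition. By passing to subsequences, we may assume that either $n(1-p)\ge\log^4n$ for all $n$, or $n(1-p)<\log^4n$ for all $n$.

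\subsection{The main range}\label{sec:mainrange}

Suppose that $n(1-p)\ge\log^4n$. We show that whp $D$ is consistent. We use the notation of Section~\ref{sec:random}, and assume the conclusions of Lemma~\ref{lem:props} and Proposition~\ref{prop:B}. Let $R_j$, $Z$ and $X^\pm$ be obtained from $R_j^0$, $Z^0$ and $X_0^\pm$ by removing $B$. We check the hypotheses of Lemma~\ref{lem:criterion} for the restrictions of $A_1,A_2$ to $U=V(D)\sm B$, with
\[
f=\lfloor d/10\rfloor,\qquad\kappa=\lfloor s/3000\rfloor,\qquad\Delta=\lceil4d\rceil.
\]
We repeatedly use \eqref{eq:params} and the fact that no vertex of $U$ is atypical.

Property \ref{P1} is given by Proposition~\ref{prop:B}. A vertex of $U$ is joined to $R$ by at most $0.08d+5s\le f$ arcs. It has at least $0.46d-10-5s\ge f$ in-neighbours, and as many out-neighbours, in $Z$ via arcs outside $A_1\cup A_2$. This gives \ref{P2}. Property \ref{P4} holds because $s/1000-10\ge2\kappa$. The excess of $v\in U$ in $D$ differs from its excess in $D_0$ by at most $5s$, and $\sigma-5s\ge5s+\kappa$, which gives \ref{P5}. Property \ref{P6} follows from $3d+5s\le\Delta$ and $\log d=o(s)$.

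For \ref{P3}, we show that $E_i[Z]$ is $f$-flexible for $i=1,2$. All its semidegrees are at least $0.46d-10\ge0.45d$. So by Lemma~\ref{lem:props}\ref{p:small}, every $S\subseteq Z$ with $|S|\le n/100$ sends at least $0.35d|S|$ arcs of $E_i$ to $Z\sm S$, and receives at least $0.35d|S|$ from it. This deals with all cuts in which one side has size at most $n/100$. In any other cut, the larger side has size at least $|Z|/2\ge0.45n$. Lemma~\ref{lem:props}\ref{p:large} then gives at least $\frac{0.45}{4}d\min\{|S|,|Z\sm S|\}$ arcs in each direction, which is enough. Hence $D$ is consistent by Lemma~\ref{lem:criterion}.

\subsection{Almost complete digraphs}\label{sec:dense}

Suppose now that $n(1-p)<\log^4n$. Let $\overline D$ be the complement of $D$ and put $h=2\log^4n$. By Chernoff's bound, whp all semidegrees of $\overline D$ are at most $h$, and we assume this from now on. Let $k$ be the maximum in Theorem~\ref{thm:main}, so that $k\ge n-1-h$.

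\medskip\noindent\textbf{Choosing the endpoints.}
Write $m(v)=\max\{d^+(v),d^-(v)\}$. Then $m(v)\le k$ and $\sum_vm(v)=e(D)+\ex(D)$. Since $(n-1)k\ge e(D)$, we get $\sum_v(k-m(v))\ge k-\ex(D)\ge0$. So we can choose integers $0\le x(v)\le k-m(v)$ with sum $k-\ex(D)$. Define
\[
a(v)=\max\{\ex(v),0\}+x(v),\qquad b(v)=\max\{-\ex(v),0\}+x(v),\qquad\ell(v)=m(v)+x(v).
\]
We will make $v$ the start of $a(v)$ paths and the end of $b(v)$ paths, so that it lies on $\ell(v)$ paths in total. Note that $\sum_va(v)=\sum_vb(v)=k$ and $\ell(v)=d^+(v)+b(v)=d^-(v)+a(v)$. If $k=\ex(D)$, then all $x(v)$ vanish, and otherwise $k\le n$. In either case $n-1-h\le\ell(v)\le\min\{k,n\}$. In particular,
\begin{equation}\label{eq:ab}
a(v)\le1+d^-_{\overline D}(v)\le h+1\qquad\text{and}\qquad b(v)\le1+d^+_{\overline D}(v)\le h+1.
\end{equation}

\begin{lemma}\label{lem:tokens}
There is an absolute constant $M$ such that whp both $\sum_v\min\{a(v),M\}$ and $\sum_v\min\{b(v),M\}$ are at least $0.99n$.
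\end{lemma}

\begin{proof}
By symmetry it suffices to consider $a$. By the Berry--Esseen theorem, there is a constant $c_0$ such that $\mathbb P[\ex(v)\ge5]\ge1/3$ whenever $c_0\le n(1-p)<\log^4n$. In this case Lemma~\ref{lem:read} shows that whp at least $n/4$ vertices have excess at least $5$, so any $M\ge5$ works.

If $n(1-p)<c_0$, then the in-degrees of $\overline D$ are independent binomial variables with mean below $c_0$. For $M$ large in terms of $c_0$, Chebyshev's inequality shows that whp $\sum_v\max\{1+d^-_{\overline D}(v)-M,0\}\le n/200$. By \eqref{eq:ab}, we then have $\sum_v\min\{a(v),M\}\ge k-n/200\ge0.99n$.
\end{proof}

\noindent Place $a(v)$ \emph{start tokens} and $b(v)$ \emph{end tokens} on each vertex $v$. Let $r=\lfloor0.99n\rfloor$. By Lemma~\ref{lem:tokens}, we can set aside $r$ tokens of each kind, taking at most $M$ of each kind from any vertex. Let $a'(v)$ and $b'(v)$ count the tokens which remain on $v$. There are $J=k-r\ge n/200$ remaining tokens of each kind.

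\medskip\noindent\textbf{Making the digraph regular.}
We find $J$ arc-disjoint paths whose endpoints are given by the remaining tokens, such that every vertex $v$ lies on exactly $t(v):=\ell(v)-r$ of them. Observe that
\[
n/100-1-h\le t(v)\le\min\{J,\ n/100+1\}.
\]
Let $J'=\min\{J,\lfloor n/50\rfloor\}$. The first $J-J'$ paths are single arcs, which we choose greedily. Indeed, take any unused start token, say on $u$. By \eqref{eq:ab}, the unused end tokens occupy at least $n/(200(h+1))$ vertices. At most $2h+2$ of these are equal to $u$, are not out-neighbours of $u$, or are heads of previously chosen arcs from $u$. So a suitable arc exists.

Next, pair the last $J'$ start tokens with the last $J'$ end tokens so that the tokens in each pair lie on distinct vertices. This is possible by Hall's theorem, as $h+1\le J'/2$. Denote the resulting pairs of vertices by $(u_i,w_i)$ for $i\in[J']$.

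Independently for every vertex $v$, choose a uniformly random set of $t(v)-a'(v)-b'(v)$ indices among those $i$ with $v\notin\{u_i,w_i\}$. There are enough such indices. If $J'=J$, this follows from $t(v)\le J$, and otherwise it follows from $t(v)\le\lfloor n/50\rfloor-2h-2$. Let $V_i$ consist of $u_i$, $w_i$ and all vertices which chose $i$. Every other vertex chooses $i$ with probability at least $(n/100-3h-3)/J'\ge1/3$. By Chernoff's bound, we can fix an outcome with $|V_i|\ge n/4$ for all $i$.

For $i=1,\dots,J'$ in turn, we find a path from $u_i$ to $w_i$ with vertex set $V_i$ which uses no arc of an earlier path. In the unused part of $D[V_i]$, every vertex misses at most $h+n/100+1\le|V_i|/10$ of its possible in-neighbours, and the same holds for out-neighbours. Replace $u_i$ and $w_i$ by a single vertex with the out-neighbours of $u_i$ and the in-neighbours of $w_i$. All semidegrees of the resulting digraph are at least half its order, so it has a Hamilton cycle by Ghouila-Houri's theorem~\cite{GH}. This cycle gives the required path.

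\medskip\noindent\textbf{Decomposing the remainder.}
Let $D'$ be obtained from $D$ by deleting the arcs of these $J$ paths. For every vertex $v$,
\[
d^+_{D'}(v)=d^+_D(v)-\big(t(v)-b'(v)\big)=r-\big(b(v)-b'(v)\big),
\]
and similarly $d^-_{D'}(v)=r-(a(v)-a'(v))$. Add a new vertex $z$, together with $a(v)-a'(v)$ arcs from $z$ to $v$ and $b(v)-b'(v)$ arcs from $v$ to $z$, for every $v$. We obtain an $r$-regular directed multigraph on $n+1$ vertices which satisfies the hypotheses of Lemma~\ref{lem:multi}. It therefore decomposes into $r$ Hamilton cycles. Deleting $z$ turns these into $r$ paths which decompose $D'$. Hence $\pn(D)\le J+r=k$, and the proof of Theorem~\ref{thm:main} is complete. \qed

\subsection{The threshold for consistency}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
By Section~\ref{sec:mainrange}, we may assume that $n(1-p)<\log^4n$. Then whp both $\Delta^0(D)$ and $\lceil e(D)/(n-1)\rceil$ lie between $n-1-h$ and $n$. Passing to a subsequence, we may assume that $n(1-p)\to c\in[0,\infty]$. If $c=\infty$, then the proof of Lemma~\ref{lem:tokens} shows that whp $\ex(D)\ge5n/4$.

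Suppose that $c$ is finite. The excess of a vertex is the difference of its in- and out-degree in $\overline D$. These are independent and asymptotically Poisson with mean $c$, and they have bounded variance. So $\mathbb E[\ex(D)]=(g(c)+o(1))n$. Changing one arc changes $\ex(D)$ by at most one, so the Efron--Stein inequality bounds its variance by $n^2(1-p)=O(n)$. Thus whp $\ex(D)=(g(c)+o(1))n$.

It follows that whp $\ex(D)>n$ if $c>c_*$, and whp $\ex(D)<n-1-h$ if $c<c_*$. The corollary now follows from Theorem~\ref{thm:main}.
\end{proof}

\section{Concluding remarks}

We have determined the path number of $D(n,p)$ whenever $np\to\infty$, and with it the values of $p$ for which this digraph is typically consistent. The remaining case is $p=c/n$ for constant $c$, where isolated short cycles show that the formula of Theorem~\ref{thm:main} can fail. It would be interesting to know whether $\pn(D)-\ex(D)$ is then bounded in probability and, if so, to find its limiting distribution.

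Our only use of Theorem~\ref{thm:KLMN} was to bound the number of cycles needed for an Eulerian subdigraph. The proof of Lemma~\ref{lem:fewends} shows the following more general statement. If every Eulerian subdigraph of an Eulerian digraph $H$ can be decomposed into at most $K$ cycles per vertex, where $K$ is a positive integer, then $H$ has a path decomposition in which every vertex starts at most $3K+1$ paths. This may be useful for other decomposition problems in which paths have to be joined through a reservoir.

Finally, Lemma~\ref{lem:criterion} makes no reference to randomness, but it needs vertices whose excess is at least logarithmic in the maximum degree. At the opposite extreme lies Pullman's conjecture that every orientation of a regular graph of odd degree is consistent (see~\cite{PY}). There all excesses may equal $\pm1$, and new ideas seem to be required.

\end{document}
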